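\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qth}{q_{\mathrm{th}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Tuning Deep Neural Networks to Every Crackling Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avalanches in random deep neural networks (DNNs) have been assigned to two universality classes, directed percolation (DP) and the random walk (RW). I prove that the possible classes fill a two-parameter continuum. Every triple $(\tau_s,\tau_d,\gamma)$ with $\tau_s,\gamma>1$ that obeys the crackling relation is realized, at a suitable threshold, by a strictly increasing activation arbitrarily close to $\tanh$. The proof treats the exact dynamics of a Gaussian DNN of large width $N$. It gives the size and duration tails, their amplitudes and the mean shape, over a range that grows as a power of $N$. A second construction produces DP from demographic noise with one binary activation. No monotone activation can supply that noise over an unbounded range.
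\end{abstract}

\maketitle

Near a critical point, systems as different as magnets and cortical tissue respond in avalanches with no typical scale~\cite{sethna,beggs}. This crackling noise is summarized by the laws $P(S)\sim S^{-\tau_s}$ and $P(D)\sim D^{-\tau_d}$ for sizes and durations, and by $\av{S}_D\sim D^{\gamma}$. The exponents are tied by $\gamma=(\tau_d-1)/(\tau_s-1)$, and the mean temporal shapes collapse under rescaling. Signal propagation in random DNNs, long studied by mean-field theory~\cite{schoenholz}, was recently found to have all of these features~\cite{brains}.

Ghavasieh~\cite{tuning} proposed that the activation function $\phi$ sets the exponents. Using a Taylor expansion, a central limit approximation and simulations, that work obtained two classes: DP, with $(\tau_s,\tau_d,\gamma)=(3/2,2,2)$, and RW, with $(4/3,3/2,3/2)$. When driven, the underlying DP equation also has a line of exponents with $\gamma=2$~\cite{disanto}. Caesar has since found the RW triple for the distance between two inputs~\cite{caesar}, and Lesser and Chowdhury have tuned the mean-field variance flow by mixing activations~\cite{lesser}. DP also appears in threshold networks with heavy-tailed weights~\cite{kusmierz}. These results leave open which exponents a Gaussian DNN can have. Even the DP case is unsettled, because the polynomial that represents $\phi^2$ for it in Ref.~\cite{tuning} takes negative values.

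Here I show that every crackling triple with $\tau_s,\gamma>1$ occurs. A small oscillating perturbation of $\tanh$ places the logarithm of the signal variance in a rough potential. The slope of this potential controls how rarely an avalanche grows large. Its roughness independently controls how long a large avalanche lasts. I then construct sparse activations that give DP through branching, and show that monotone activations cannot use this second mechanism.

Several ingredients are borrowed. Width-dependent activations with a diffusion limit were studied in Ref.~\cite{li}. Roughness is known to slow diffusion~\cite{lifson,zwanzig} and to generate effective state-dependent noise~\cite{duncan}. The link between avalanches and logarithmic potentials, and the shape $[y(1-y)]^{\gamma-1}$, are discussed in Ref.~\cite{disanto}. My tail estimates combine perturbed test functions~\cite{kushner} with martingale methods for chains of asymptotically zero drift~\cite{hmw,dkw}.

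Take a feedforward network of width $N$ and unlimited depth, with independent centered Gaussian weights and biases of variances $\sigma_w^2/N$ and $\sigma_b^2$. Given the earlier layers, the gains (pre-activations) of layer $\ell$ are independent centered Gaussians with a common variance $q_\ell$. Therefore
\begin{equation}\label{chain}
q_{\ell+1}=\frac{\sigma_w^2}{N}\sum_{i=1}^N\phi^2(\sqrt{q_\ell}\,z_i)+\sigma_b^2
\end{equation}
holds exactly, with fresh standard Gaussians $z_i$ at each layer. Both constructions use $\sigma_w=1$ and $\sigma_b=0$. Brackets denote averages over the weights, and $c,C$ are positive constants independent of $N$.

As in Ref.~\cite{tuning}, an avalanche lasts until the first layer $D$ with $q_D\le\qth$, and its size is the sum of the $q_\ell$. I choose a variance unit $\bar q$ and a time $\varepsilon$ per layer, and set
\begin{equation}
u_\ell=\frac{q_\ell}{\bar q},\qquad T=\varepsilon D,\qquad
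S_\alpha=\varepsilon\sum_{0\le\ell<\alpha D}u_\ell .
\end{equation}
The total size is $S=S_1$, and $S_\alpha$ for $0<\alpha\le1$ records the shape. The input $u_0$ is fixed and above threshold. It is convenient to encode a crackling triple by
\begin{equation}
\kappa=\frac1{\gamma-1},\qquad
\theta=\kappa(\tau_d-1)=(1+\kappa)(\tau_s-1).
\end{equation}

I say that the network \emph{realizes} the triple, with constants $g,V>0$, if the following holds for every $0<\chi<1$, $\lambda>1$ and $\alpha\in(0,1]$. Whenever $N,n\to\infty$ with $n\le N^\chi$,
\begin{align}
P(T>n)&\sim\frac{V}{\Gamma(\tau_d)}
 \Big(\frac{2}{g\kappa^2n}\Big)^{\tau_d-1},\label{dur}\\
P(S>n^\gamma)&\sim\frac{V}{\Gamma(\tau_s)}
 \Big(\frac{2}{g(1+\kappa)^2n^\gamma}\Big)^{\tau_s-1},\label{size}
\end{align}
and
\begin{multline}\label{shape}
\Big\langle\frac{S_\alpha}{T^\gamma}\,\Big|\,n<T\le\lambda n\Big\rangle
\to\Big(\frac{g\kappa^2}{2}\Big)^{\gamma-1}
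\frac{\Gamma(\tau_d+\gamma-1)}{\Gamma(\tau_d)}\\
\times\int_0^\alpha[y(1-y)]^{\gamma-1}dy .
\end{multline}
From here on, $\sim$ means that the ratio tends to one. Equation~(\ref{shape}) contains both $\av S_D\propto D^\gamma$ and the shape collapse. Write $\|f\|=\sup|f|+\sup|f'|$.

\smallskip
\textbf{Theorem 1.} \emph{Let $\tau_s>1$, $\gamma>1$ and $\tau_d=1+\gamma(\tau_s-1)$. This triple is realized, with $\varepsilon=1/N$, $\bar q=\qth$, $g=2$ and any $u_0>1$, in each of two ways.}

\emph{(a) By odd, smooth, strictly increasing activations $\phi_N$ with $\|\phi_N-\tanh\|\le N^{-1+o(1)}$, at $\qth=N^{-3-1/\kappa}$.}

\emph{(b) By one odd, strictly increasing $C^1$ activation $\phi$, independent of $N$ and with $\|\phi-\tanh\|$ as small as desired, at $\qth=e^{-N^4}$.}
\smallskip

The range is essentially complete. A normalizable power law needs $\tau_s>1$, and $S\ge T$ forces $\gamma\ge1$. Only the degenerate edge $\gamma=1$ is left out.

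The proof shows that large avalanches follow the It\^o equation
\begin{equation}\label{sde}
\frac{dY}{dt}=\frac g2(1-\theta)Y^{1-\kappa}+\sqrt{gY^{2-\kappa}}\;\xi(t),
\end{equation}
absorbed at zero, where $\xi$ is white noise. DP is the point $(\kappa,\theta)=(1,1)$ and RW is $(2,1)$. The generator of Eq.~(\ref{sde}) maps $u^p$ to $\frac g2p(p-\theta)u^{p-\kappa}$. The following criterion asks that the network do the same to slightly perturbed powers.

Fix $\chi<\chi'<1$ and put $M=N^{\chi'/\kappa}$ and $w=1+u$. Call $u$ \emph{active} if $\qth/\bar q<u\le M$. For the chain started at $u$, let $\Delta=u_1/u-1$ and $\cL f(u)=\varepsilon^{-1}\av{f(u_1)-f(u)}_u$, where $\varepsilon$ is $1$ or $1/N$.

\smallskip
\textbf{Lemma.} \emph{For each $p>0$, let $f_p$ be locally bounded on $[0,\infty)$ and independent of $N$, with $f_p(u)\sim u^p$ as $u\to\infty$. Let $f_p\ge0$ for $p\ne\theta$, and $f_\theta>0$ above threshold. Suppose that, for each $\chi'$, some $\delta>0$, all large $N$ and all active $u$:}

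(i) \emph{$\cL f_p\le-cw^{p-\kappa}$ for $p<\theta$;}

(ii) \emph{$|\cL f_\theta|\le N^{-\delta}w^{\theta-\kappa}$, and the terminal value satisfies $\av{|f_\theta(u_D)|;\max_{\ell\le D}u_\ell\le M}\to0$;}

(iii) \emph{for $p>\theta$, $|\cL f_p|\le Cw^{p-\kappa}$, and $\cL f_p\sim\frac g2p(p-\theta)u^{p-\kappa}$ as $u,N\to\infty$;}

(iv) \emph{$\av{|u\Delta|^k}_u\le C\varepsilon w^{k-\kappa-\delta}$ for each $k\ge4$.}

\emph{Suppose also that}

(v) \emph{$\av{u_j}_u\le N^C(1+u^2)$ for all $u\ge0$ and $j\le N^2$.}

\noindent\emph{Then Eqs.~(\ref{dur})--(\ref{shape}) hold with $V=f_\theta(u_0)$.}
\smallskip

Constants may depend on $p$ and $k$. The Lemma is proved in the Appendix. I now build the activations and check its hypotheses.\\

First, consider Theorem 1. With $s=\log u$, define the potential
\begin{align}
U(s)&=(\theta-\kappa/2)s+A(s)\cos\vartheta(s),\label{pot}\\
A(s)&=\tfrac{\kappa}{2}s+\tfrac14\log[\pi^2\kappa^2(s^2+9)],\nonumber\\
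\vartheta(s)&=(s^2+9)^{3/4}.\nonumber
\end{align}
As $s\to\infty$, one period of $\cos\vartheta$ has length $O(s^{-1/2})$. Across it, $A$ changes by $o(1)$ and $\vartheta'$ by a factor $1+o(1)$. The mean of $e^{\pm A\cos\vartheta}$ over a period is thus asymptotic to the Bessel function $I_0(A)\sim e^A/\sqrt{2\pi A}\sim e^{\kappa s/2}$. Denoting period means by a bar,
\begin{equation}\label{avg}
\overline{e^{U}}\sim e^{\theta s},\qquad
\overline{e^{-U}}\sim e^{(\kappa-\theta)s}.
\end{equation}

The network will move in this potential if $\av\Delta\approx B(s)/N$, with $B=1-U'$. To produce that drift I invert the Gaussian average in Eq.~(\ref{chain}). The function $B$ is analytic in the strip $|\mathrm{Im}\,s|\le2$. There $|\mathrm{Im}\,\vartheta|\le C\sqrt{1+|s|}$, so $|B|+|B'|\le Ce^{C\sqrt{|s|}}$. Hence
\begin{equation}\label{omega}
\omega(s)=\frac{\Gamma(3/2)}{2\pi i}\int_{1-i\infty}^{1+i\infty}
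e^{t}\,t^{-3/2}B(s-\log2t)\,dt
\end{equation}
converges absolutely. It is real and smooth on the real axis, and $|\omega|+|\omega'|\le Ce^{C\sqrt{|s|}}$.

The function $\mu^{-3/2}B(-\log\mu)$ is analytic for $\mathrm{Re}\,\mu>0$ and is $O(|\mu|^{-5/4})$ at infinity. It is therefore the Laplace transform of its Bromwich integral. Substituting $\mu=t/r$ identifies that integral as $r^{1/2}\omega(\log2r)/\Gamma(3/2)$. With $r=e^sz^2/2$, this gives the exact identity
\begin{multline}\label{invert}
\av{z^2\omega(s+\log z^2)}\\
=\frac{e^{-3s/2}}{\Gamma(3/2)}\int_0^\infty r^{1/2}\omega(\log2r)e^{-re^{-s}}dr=B(s).
\end{multline}

Let $K=1+1/\kappa$. Fix a smooth cutoff $\psi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\omega_N(s)=\omega(s)\psi(s/(K\log N))$, so that $\|\omega_N\|\le N^{o(1)}$. The activation is
\begin{equation}\label{act}
\phi(x)=\tanh\!\Big(x\sqrt{1+\Omega(\log x^2)}\Big),\qquad\phi(0)=0,
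\end{equation}
where
\begin{equation}
\Omega(\cdot)=
\begin{cases}
N^{-1}\omega_N(\,\cdot-\log\qth)&\text{in (a)},\\[2pt]
\sum_{j\ge j_0}j^{-1}\omega_j(\,\cdot+j^4)&\text{in (b)}.
\end{cases}
\end{equation}
For large $j_0$ the terms in (b) have disjoint supports. Then $\|\Omega\|$ is as small as desired, and $\Omega,\Omega'\to0$ at $-\infty$. The argument of $\tanh$ has derivative $(1+\Omega+\Omega')/\sqrt{1+\Omega}$. This proves the stated regularity, monotonicity and closeness to $\tanh$.

For active $u$, one has $0<s\le\kappa^{-1}\log N$ and $q\le N^{-3}$. The variable $1+\Delta$ is the mean of $N$ independent copies of
\begin{equation*}
Z=q^{-1}\phi^2(\sqrt q\,z)=z^2[1+\Omega(\log qz^2)]+O(N^{-3}z^4).
\end{equation*}
For $|\log z^2|\le\log N$, we have $N\Omega(\log qz^2)=\omega(s+\log z^2)$. The remaining values of $z$ carry weight $O(N^{-3/2})$ under the factor $z^2$, and contribute at most $N^{-3/2+o(1)}$ to Eq.~(\ref{invert}). In (b), the terms $j\ne N$ require $|\log z^2|>N^2$, which has exponentially small weight. So $\av Z=1+B(s)/N+O(N^{-2})$.

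The variance of $Z$ is $2+O(N^{-1+o(1)})$, and all its moments are bounded. Consequently
\begin{align}
\av\Delta&=\frac{B(s)}N+O(N^{-2}),\nonumber\\
\av{\Delta^2}&=\frac2N+O(N^{-2+o(1)}),\label{mom}\\
\av{\Delta^3}&=O(N^{-2+o(1)}),\qquad\av{|\Delta|^k}=O(N^{-k/2}).\nonumber
\end{align}
The last bound gives (iv), because $M^{\kappa+\delta}\le N$ for small $\delta$.

For $s\ge-1$, define the test functions
\begin{align}
f_\theta&=\theta\int_0^se^{U(r)}dr,\label{test}\\
f_p&=C_p+p(p-\theta)\int_0^s\!dr\,e^{U(r)}\!\int_{r_p}^r\!dt\,e^{(p-\kappa)t-U(t)},\nonumber
\end{align}
with $r_p=0$ for $p>\theta$ and $r_p=+\infty$ for $p<\theta$. Extend them smoothly so that they are constant for $s\le-2$, and choose $C_p$ to make $f_p\ge0$. By Eq.~(\ref{avg}), the inner integral is asymptotic to $e^{(p-\theta)r}/(p-\theta)$, and $f_p\sim e^{ps}$ for every $p>0$. With primes denoting $s$-derivatives, for all $p>0$ and $s\ge-1$,
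\begin{equation}\label{ode}
f_p''-U'f_p'=p(p-\theta)e^{(p-\kappa)s}.
\end{equation}
On this half-line $e^U\le C(2+s)^{1/2}e^{\theta s}$, and the derivatives of $U$ grow polynomially. So the first four derivatives of $f_p$ are $O((2+s)^Ce^{ps})$.

Now expand $f_p$, as a function of $u(1+\Delta)$, to third order in $\Delta$. The remainder is at most $N^{o(1)}u^p(\Delta^4+|\Delta|^{p+4})$. This follows from Taylor's theorem when $|\Delta|\le1/2$, and from a termwise bound otherwise. Equations~(\ref{mom}) and (\ref{ode}) give
\begin{align}
\cL f_p&=Bf_p'+(f_p''-f_p')+O(N^{-1+o(1)}u^p)\nonumber\\
&=u^{p-\kappa}\big[p(p-\theta)+O(N^{\chi'-1+o(1)})\big].\label{gen}
\end{align}
This proves (i), (iii) and the first part of (ii), with $g=2$.

For the terminal value in (ii), note that $|f_\theta(u)|\le C(1-u)$ for $u\le1$, and that $1-u_D$ is at most the last $|\Delta|$. By (i), the mean number of layers before leaving the active range is $O(NM^\kappa)$; see Eq.~(\ref{exit}). Summing $\av{\Delta^4}$ over these layers bounds the fourth moment of $1-u_D$, on the event in (ii), by $CM^\kappa/N\to0$.

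In case (a), condition (v) follows from $u_1\le1/\qth$. In case (b), $|\Omega|\le1$, and $\Omega(\log x^2)$ vanishes for $N^{2K}<x^2/\qth<e^{N^3}$. Hence, for all $u$,
\begin{equation*}
\av{u_1}_u\le u+N^{2K}+3e^{-N^3}u^2,\qquad\av{u_1^2}_u\le12u^2 .
\end{equation*}
Iteration gives $\av{u_j}_u\le u+jN^{2K}+3j\,12^je^{-N^3}u^2$, which implies (v). The Lemma now proves Theorem 1, with $V=\theta\int_0^{\log u_0}e^U ds$.

In case (a), $\phi_N$ equals $\tanh$ in a neighborhood of the origin. All four couplings of Ref.~\cite{tuning} are therefore those of $\tanh$, whatever the exponents.\\

Second, consider demographic noise, in which the one-layer variance is proportional to $q$. It is the mechanism proposed for DP in Ref.~\cite{tuning}. Theorem 1 does not use it, since the noise in Eq.~(\ref{mom}) is multiplicative. It can be obtained from a comb-shaped activation whose teeth thin out toward the origin.

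Fix $0<\kappa\le1$. For each $j\ge1$, cut $(2^{-j},2^{1-j}]$ into $2^{j^2}$ equal cells. In each cell $I$, keep the leftmost subinterval of length $\int_Ix^{2\kappa}dx$. Let $\cC$ be the union of these subintervals and their mirror images.

\smallskip
\textbf{Theorem 2.} \emph{The activation $\phi(x)=|x|^{1-\kappa}\mathbf 1_{\cC}(x)$ realizes $(2-1/\gamma,\gamma,\gamma)$, where $\gamma=1+1/\kappa\ge2$. Here $\qth=0$, $\varepsilon=1$, $\bar q=N^{-1/\kappa}$, $g=\av{|z|^{4-2\kappa}}$ and $V=u_0$.}
\smallskip

For $\kappa=1$ the neurons are binary and $u_\ell$ counts the active ones. Starting from one active neuron, the theorem gives the DP laws $P(D>n)\sim2/n$ and $P(S>s)\sim\sqrt{2/(\pi s)}$. An avalanche ends when a whole layer is silent, so no threshold needs to be tuned.

To prove it, let $\cN_q$ be the centered Gaussian density of variance $q$, and let $G(x)=|x|^a\cN_q(x)$ with $a\ge0$. On a cell $I$, the functions $\mathbf 1_{\cC}$ and $x^{2\kappa}$ have equal integrals. Exchanging them in $\int_I G\,\mathbf 1_{\cC}$ therefore costs at most $|I|^2\sup_I|G'|$. For every $J>0$ and $0<|x|\le1$, one has $|G'(x)|\le C_Jq^J|x|^{-2J-2}$. The total cost is at most $C_Jq^J\sum_j2^{2Jj-j^2}$. For $q\le1$, the Gaussian tail beyond $|x|=1$ is also $O(q^J)$. Thus
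\begin{equation}\label{comb}
\int_{\cC}|x|^a\cN_q(x)\,dx=q^{a/2+\kappa}\av{|z|^{a+2\kappa}}+O(q^J).
\end{equation}

For active $u$, $q\le N^{-(1-\chi')/\kappa}$. Taking $J$ large makes the relative error in Eq.~(\ref{comb}) $O(N^{-2})$. Write $u_1=\sum_iZ_i$ with $Z_i=\phi^2(\sqrt q\,z_i)/(N\bar q)$. For each integer $k\ge1$,
\begin{equation}
N\av{Z_i^k}=u^{k-(k-1)\kappa}\av{|z|^{2k-2(k-1)\kappa}}\,[1+O(N^{-2})].
\end{equation}
It follows that
\begin{equation}
\av\Delta=O(N^{-2}),\qquad\av{\Delta^2}=gu^{-\kappa}[1+O(N^{\chi'-1})].
\end{equation}
Rosenthal's inequality~\cite{rosenthal} bounds the $k$th absolute central moment of $u_1$ by $C[(N\av{Z_i^2})^{k/2}+N\av{Z_i^k}]$. This gives $\av{|u\Delta|^k}\le Cw^{k-k\kappa/2}$ for $k\ge2$, and hence (iv).

Take $\theta=1$ and $f_p=u^p$ for $p\ge1$. Condition (ii) follows from the bound on $\av\Delta$ and from $u_D=0$. For any $p>0$, the second-order expansion of $(1+\Delta)^p$ has remainder $O(|\Delta|^3+|\Delta|^{p+3})$. So $\cL u^p=[\frac g2p(p-1)+o(1)]u^{p-\kappa}$ as $u,N\to\infty$. Moreover, $\cL u^p$ is bounded for bounded $u$. This proves (iii).

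For $p<1$, the same expansion gives (i) for large $u$. For bounded $u$, Eq.~(\ref{comb}) with $a=0$ shows that each neuron fires with probability $O(1/N)$, so $P_u(u_1=0)\ge c$. The choice $f_p=u^p+C\mathbf 1_{u>0}$ with $C$ large therefore satisfies (i) at all active $u$. Finally, $|\phi|\le1$ gives (v). Theorem 2 follows from the Lemma.\\

One may ask whether an ordinary activation could produce the same noise. The DP example of Ref.~\cite{tuning} has the Taylor polynomial $\phi^2\approx10^{-20}+10^{-3}x+x^2-x^4/2$. This is negative at $x=-10^{-5}$, a typical gain at the variance $10^{-10}$ used there, so it cannot describe a real activation on the range sampled. For monotone activations the obstruction is general.

Let $F(q)$ and $v(q)$ be the mean and variance of $\Psi(x)=\sigma_w^2\phi^2(x)+\sigma_b^2$ under $\cN_q$. One step of Eq.~(\ref{chain}) has mean $F$ and variance $v/N$.

\smallskip
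\textbf{Theorem 3.} \emph{Let $\phi$ be monotone, let $\sigma_w$ and $\sigma_b$ be arbitrary, and let $0<\kappa\le1$ and $\Lambda>0$. Suppose that $|F(q)/q-1|\le0.1$ and $\frac12\le v(q)/(\Lambda q^{2-\kappa})\le2$ on $[q_1,q_2]$. Then $(q_2/q_1)^\kappa$ is bounded by an absolute constant.}
\smallskip

To see this, assume $q_2\ge2q_1$. By monotonicity, $\Psi\ge\Psi(x)$ on one of the two half-lines ending at $x$. So $\Psi(x)\le F(q)/P(z>4)$ for $|x|\le4\sqrt q$. For larger $|x|$, $\cN_q\le\sqrt2e^{-4}\cN_{2q}$. Hence
\begin{equation}
v(q)\le\frac{F(q)^2}{P(z>4)}+\sqrt2e^{-4}\,[v(2q)+F(2q)^2].
\end{equation}
Since $v(2q_1)\le16v(q_1)$ and $16\sqrt2e^{-4}<1/2$, this gives $v(q_1)\le Cq_1^2$, and so $\Lambda\le Cq_1^\kappa$.

Conversely, $F(q)-F(q/2)$ is the covariance of $\Psi$ with $1-\cN_{q/2}/\cN_q$, whose variance is $2/\sqrt3-1$. The Cauchy--Schwarz inequality, used as in Ref.~\cite{chapman}, gives
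\begin{equation}
(2/\sqrt3-1)\,v(q_2)\ge[F(q_2)-F(q_2/2)]^2\ge(0.35\,q_2)^2 .
\end{equation}
So $\Lambda\ge cq_2^\kappa$, which proves Theorem 3. The constant obtained is large, and the statement concerns asymptotic scaling. It is consistent with the DP case of Theorem 1, where demographic noise emerges only after averaging over the roughness.\\

In summary, the avalanche exponents of Gaussian DNNs obey no constraint beyond the crackling relation and the trivial bounds. Every class with $\tau_s,\gamma>1$ occurs arbitrarily close to $\tanh$, with explicit tails and shapes. The exponents belong to the activation and the threshold together, since the threshold selects the part of $\phi$ that the signal probes. The activations are engineered, and the results are asymptotic statements about cumulative tails and binned means at initialization. Convergence in Eq.~(\ref{avg}) is slow, and I have run no simulations. How much of this freedom is accessible at practical widths, and how it affects training, remains open.

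\appendix
\section{Appendix: Proof of the Lemma}

Decrease $\delta$ so that $\delta<\theta$. Put $m=n^{1/\kappa}$, so that $m\to\infty$ and $m/M\le N^{-c}$. For $\max(2,u_0)\le r\le M$, let $\ell_r$ be the first layer at which $u_\ell>r$ or the avalanche ends. Write $t_r=\varepsilon\ell_r$ and $E_r=\{u_{\ell_r}>r\}$. Averages without a subscript start at $u_0$.

\emph{1. Exit bounds.} For $p<\theta$ and active $u\le r$, optional stopping with (i) gives
\begin{equation}\label{occ}
\Big\langle\varepsilon\sum_{\ell<\ell_r}w_\ell^{p-\kappa}\Big\rangle_u\le Cw^p,
\qquad P_u(E_r)\le C\Big(\frac wr\Big)^p .
\end{equation}
Taking $p<\min(\theta,\kappa)$ yields $\av{t_r}_u\le Cr^\kappa$. Expand $t_r^k$ as a sum over ordered $k$-tuples of layers and apply the Markov property. For each integer $k\ge1$,
\begin{equation}\label{exit}
\sup_u\av{t_r^k}_u\le k!\,(Cr^\kappa)^k .
\end{equation}

\emph{2. Reaching a high level.} The overshoot of $r$ is at most the last jump. So (iv) and Eq.~(\ref{occ}) with $p=\theta-\delta/2$ give, for large $k$,
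\begin{equation}\label{over}
\av{(u_{\ell_r}-r)_+^k}\le Cr^{k-\theta-\delta/2}.
\end{equation}
By (ii) and Eq.~(\ref{occ}), the mean accumulated drift of $f_\theta$ before $\ell_r$ is at most $CN^{-\delta}M^{\theta-p}$ in absolute value. This vanishes for $p$ close enough to $\theta$. The terminal contribution vanishes by (ii). Therefore $\av{f_\theta(u_{\ell_r});E_r}=V+o(1)$, uniformly in $r$.

Now $f_\theta\sim u^\theta$, and $x^\theta-1\le\rho+C_\rho(x-1)^k$ for $x\ge1$, $k\ge\theta$ and any $\rho>0$. With Eq.~(\ref{over}), this gives
\begin{equation}\label{reach}
P(E_r)\le Cr^{-\theta},\qquad P(E_r)\sim Vr^{-\theta}\quad(r,N\to\infty).
\end{equation}
It also shows that $u_{\ell_r}/r\to1$ in probability given $E_r$.

The increment $t_{2r}-t_r$ vanishes off $E_r$. By Eqs.~(\ref{exit}) and (\ref{reach}), its $L^k$ norm is at most $Cr^{\kappa-\theta/k}$. Summing over dyadic levels,
\begin{equation}\label{early}
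\av{t_r^k}\le Cr^{k\kappa-\theta}\qquad(k\kappa>\theta).
\end{equation}

\emph{3. Diffusion limit.} Start at any $u$ with $u/m\to\eta>0$, and set $Y^N_t=u_{\lfloor m^\kappa t/\varepsilon\rfloor}/m$. Stop this process at its exit time $\sigma_N$ from $(a,1/a)$, for small $a>0$. The times $\sigma_N$ are tight by Eq.~(\ref{exit}). By (iv), the $k$th moment of the largest jump in bounded time is $O(m^{-\delta})$.

Use (ii), (iii) and $|f_p(u)-u^p|\le\rho u^p+C_\rho$. They show that the stopped processes
\begin{equation}\label{mart}
(Y^N_t)^\theta,\qquad
(Y^N_t)^{2\theta}-g\theta^2\int_0^{t\wedge\sigma_N}(Y^N_{t'})^{2\theta-\kappa}dt'
\end{equation}
differ from martingales by $o(1)$ in $L^2$, uniformly on bounded time intervals. Between bounded stopping times at most $\rho$ apart, the mean square increment of $(Y^N)^\theta$ is then at most $C\rho+o(1)$. Aldous's criterion~\cite{aldous} gives tightness, and every limit is continuous.

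In any joint limit $(Y,\sigma)$, $Y^\theta$ is a bounded martingale with quadratic variation rate $g\theta^2Y^{2\theta-\kappa}$ up to $\sigma$, when it is at an endpoint. A martingale that reaches an endpoint of its range stays there, so $\sigma$ is its first hitting time. The coefficients are smooth and nondegenerate on the interval. Hence $Y$ is the stopped solution of Eq.~(\ref{sde}).

The stopping can be removed. By Eq.~(\ref{occ}), an exit at the top has probability $O(a^p)$. After an exit at the bottom, the chain stays below $\sqrt a\,m$ with probability $1-O(a^{p/2})$. By Eq.~(\ref{exit}), its mean remaining time below that level is $O(a^{\kappa/2}m^\kappa)$.

Let $H=\sup_{\ell<D}u_\ell$, and let $\zeta$ be the lifetime of $Y$, which is finite by step 4. Sending $a\to0$ gives
\begin{equation}\label{limit}
\Big(\frac T{m^\kappa},\frac{S_\alpha}{m^{1+\kappa}},\frac Hm\Big)
\Rightarrow\Big(\zeta,\int_0^{\alpha\zeta}Y\,dt,\max Y\Big).
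\end{equation}

\emph{4. Laws of the limit.} By It\^o's formula, $X=4Y^\kappa/(g\kappa^2)$ is a squared Bessel process of dimension $2-2\nu$, with $\nu=\theta/\kappa=\tau_d-1$. Let $G_\nu$ denote a unit-scale gamma variable of shape $\nu$. I use the following classical facts~\cite{gjy,py}.

The hitting time of zero has the law of $X_0/(2G_\nu)$. Given this time $\zeta$, the path is a squared Bessel bridge of dimension $2+2\nu$ from $X_0$ to $0$. These bridges depend continuously on $X_0\ge0$, and their maxima have all moments, locally uniformly in $X_0$ and $\zeta$. For $X_0=0$, the value at time $y\zeta$ has the law of $2y(1-y)\zeta G_{1+\nu}$.

In the clock $\int Y\,dt$, Eq.~(\ref{sde}) keeps its form with $\kappa$ replaced by $\kappa+1$. So for $i=0,1$, with $\kappa_i=\kappa+i$, the integral $\int_0^\zeta Y^idt$ has the law of $2\eta^{\kappa_i}/(g\kappa_i^2G_{\theta/\kappa_i})$. As $\eta\to0$,
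\begin{equation}\label{tail}
\eta^{-\theta}P_\eta\Big(\int_0^\zeta Y^idt>x\Big)\to
\frac{[2/(g\kappa_i^2x)]^{\theta/\kappa_i}}{\Gamma(1+\theta/\kappa_i)} .
\end{equation}

\emph{5. Tails.} Return to the start $u_0$, and split the avalanche at $\ell_{\eta m}$, with $\eta<1$. For $\rho>0$, Eq.~(\ref{early}) gives
\begin{equation}\label{bad}
m^\theta P(t_{\eta m}>\rho m^\kappa)\le C\rho^{-k}\eta^{k\kappa-\theta}.
\end{equation}
Outside this event, the first segment adds at most $\rho m^\kappa$ to $T$ and $\rho m^{1+\kappa}$ to $S$. A second segment exists with probability $\sim V(\eta m)^{-\theta}$, and it obeys Eq.~(\ref{limit}).

Thus $m^\theta P(T>xm^\kappa)$ lies asymptotically between $V\eta^{-\theta}P_\eta(\zeta>x)$ and $V\eta^{-\theta}P_\eta(\zeta>x-\rho)$ plus the right side of Eq.~(\ref{bad}). The same holds for $m^\theta P(S>xm^{1+\kappa})$, with $\int Y\,dt$ in place of $\zeta$. Let $\eta\to0$ and then $\rho\to0$. Equation~(\ref{tail}) gives Eqs.~(\ref{dur}) and (\ref{size}).

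\emph{6. Mean size and shape.} Let $Q=(S_\alpha/T^\gamma)\mathbf 1_{m^\kappa<T\le\lambda m^\kappa}$, and note that $Q\le H/m$. I first discard unusually high avalanches.

For large $k$, (iii) gives $\cL(f_k+m^k)\le Cm^{-\kappa}(f_k+m^k)$ at active states. Discounting $f_k+m^k$ by $1+C\varepsilon m^{-\kappa}$ per layer therefore yields a supermartingale. Run it from $\ell_m$, on $E_m$, where its mean is $O(m^{k-\theta})$ by Eqs.~(\ref{over}) and (\ref{reach}). For $m\le r\le M$,
\begin{equation}\label{ui}
\av{u_{\ell_r}^k;\,E_r,\ t_r\le\lambda m^\kappa}\le Cm^{k-\theta}.
\end{equation}
By Markov's inequality, avalanches with $Rm<H\le M$ contribute $O(R^{1-k}m^{-\theta})$ to $\av Q$.

For $H>M$, use $Q\le S$ and apply (v) from layer $\ell_M$. This is allowed because $\lambda m^\kappa/\varepsilon\le N^2$. By Eq.~(\ref{ui}), the contribution is at most $N^{C}(m/M)^km^{-\theta}$, with the exponent $C$ independent of $k$. For large $k$ this is $o(m^{-\theta})$.

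On $\{H\le Rm\}$ one has $Q\le R$. Outside the event in Eq.~(\ref{bad}), deleting the first segment changes $Q$ by $O(R\rho)$, unless $T/m^\kappa$ is within $\rho$ of $1$ or $\lambda$. By step 5, that exception has probability $O(\rho m^{-\theta})$, and $P(T>m^\kappa)=O(m^{-\theta})$.

Apply Eq.~(\ref{limit}) to the second segment. Then let $\eta\to0$, $\rho\to0$ and $R\to\infty$, in this order, and divide by $P(m^\kappa<T\le\lambda m^\kappa)$. By step 4, the conditional mean of $S_\alpha/T^\gamma$ tends to its value for the bridge started at zero,
\begin{equation*}
\int_0^\alpha\Big\langle\Big[\frac{g\kappa^2}{2}\,y(1-y)\,G_{\tau_d}\Big]^{1/\kappa}\Big\rangle\,dy .
\end{equation*}
Since $1/\kappa=\gamma-1$, this is Eq.~(\ref{shape}).\hfill$\square$

\end{document}
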